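\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{A Short Proof that the Rezk Completion Lifts to Elementary Topoi}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{univalent foundations, Rezk completion, elementary topos}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ob}[1]{\mathsf{ob}(#1)}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\CAT}{\mathsf{Cat}}
\newcommand{\TOP}{\mathsf{ElTop}}
\newcommand{\univ}[1]{{#1}_{\mathsf{univ}}}
\newcommand{\cand}{\mathsf{cand}}
\newcommand{\mor}{\mathsf{mor}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\pTerm}{\mathsf{Term}}
\newcommand{\pProd}{\mathsf{Prod}}
\newcommand{\pEq}{\mathsf{Eq}}
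\newcommand{\pPb}{\mathsf{Pb}}
\newcommand{\pExp}{\mathsf{Exp}}
\newcommand{\pSub}{\mathsf{Sub}}
\newcommand{\pNat}{\mathsf{Nat}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\maketitle

\begin{abstract}
In univalent foundations, the Rezk completion replaces a category by a weakly equivalent univalent one.
Wullaert and van der Weide showed that it lifts to a left biadjoint from elementary topoi to univalent elementary topoi.
Their proof goes through displayed bicategories and transfers each piece of structure separately.

We give a short proof that transfers all of the structure at once.
The unit of the Rezk completion is surjective on objects and bijective on hom-sets, so it preserves and reflects every first-order property of a finite diagram.
Being a limit, an exponential, or a subobject classifier is such a property, and the theorem follows from this.
The argument needs neither choice nor excluded middle, and it also covers natural numbers objects and locally cartesian closed categories.
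\end{abstract}

\section{Introduction}

A category is univalent if its isomorphisms correspond to identifications of objects.
Every category $\CC$ admits a weak equivalence $\eta : \CC \to \RC(\CC)$ into a univalent category, its \emph{Rezk completion} \cite{AKS,HoTT}.
In general $\eta$ has no inverse, so an argument is needed before structure on $\CC$ can be used on $\RC(\CC)$.
This matters for topoi, since the tripos-to-topos construction usually returns a category that is not univalent.

Wullaert and van der Weide \cite{WW} proved that if $\CC$ is an elementary topos, then so is $\RC(\CC)$, and that $\eta$ is the universal logical functor from $\CC$ to a univalent topos.
We reprove their theorem, starting from the following observation.
Because $\RC(\CC)$ is univalent, each of its objects is merely \emph{equal} to some $\eta x$.
Therefore, inside a proposition, a quantifier over the objects of $\RC(\CC)$ can be exchanged for a quantifier over the objects of $\CC$, and the same holds for morphisms.
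A universal property consists of such quantifiers and of equations between morphisms, so it says the same thing in both categories.
To transfer it, we do not have to know which universal property it is.

\subsection{Prior Work}

The Rezk completion is due to Ahrens, Kapulkin, and Shulman \cite{AKS}.
It has been extended to models of type theory \cite{ALV}, monoidal categories \cite{WMA}, and enriched categories \cite{vdW}.
For elementary topoi, the only earlier proof we know of is the one in \cite{WW}.

That properties stated without equality of objects are invariant under equivalence goes back to Freyd \cite{Freyd} and Blanc \cite{Blanc}.
Our \cref{lem:invariance} is a type-theoretic instance of Makkai's version of this result for very surjective maps \cite{Makkai}, and we prove it in full.
Our contribution is to reduce the theorem of \cite{WW}, including its universal property, to this one induction.

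\subsection{Overview and Contributions}

\begin{enumerate}
\item \Cref{sec:rezk} collects what we need about the Rezk completion of a plain category.
\item \Cref{sec:lifting} proves one lifting theorem for all structure given by terminal objects in first-order definable categories of finite diagrams.
\item \Cref{sec:examples} writes the definition of a topos in that form and concludes the main result, \cref{thm:topoi}.
We also treat W-topoi and locally cartesian closed categories.
\item \Cref{sec:related,sec:conclusion} compare the proof with earlier work and describe its limits.
\end{enumerate}

\subsection{Foundations}

We work in univalent type theory with propositional truncation \cite{HoTT}, without choice or excluded middle.
The symbol $\exists$ and the word ``merely'' denote truncated existence.
Structure on a category is always \emph{chosen}, that is, given by functions.
Any statement about a biadjoint presupposes, here as in \cite{WW}, that the universe of categories is closed under Rezk completion; the higher inductive construction in \cite[Section 9.9]{HoTT} ensures this.
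Nothing else depends on universe levels or on how the completion is constructed.
The proofs below have not been checked in a proof assistant.

\section{On the Rezk Completion as a Surjection}
\label{sec:rezk}

This section fixes terminology, shows that the Rezk completion is surjective on finite diagrams (\cref{lem:surj}), and recalls its universal property (\cref{prop:precomp}).

\subparagraph{Univalent categories}
A category has a type of objects and \emph{sets} of morphisms.
We compose morphisms and functors in diagrammatic order, so $f \cdot g$ is $f$ followed by $g$.
A category is \dfn{univalent} if the canonical maps $(x = y) \to (x \cong y)$ are equivalences.
Path induction then gives \dfn{isomorphism induction}: to prove a statement about all $x$, $y$, and $i : x \cong y$, it suffices to treat the case where $y$ is $x$ and $i$ is $\id_x$.

\begin{definition}
A \dfn{Rezk completion} of $\CC$ is a fully faithful functor $\eta : \CC \to \DD$ into a univalent category such that every object of $\DD$ is merely isomorphic to some $\eta x$.
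\end{definition}

Throughout \cref{sec:rezk,sec:lifting} we fix a Rezk completion $\eta : \CC \to \DD$, and we also write $\RC(\CC)$ for $\DD$.

\subparagraph{Surjections}
A function $p : A \to B$ between types is \dfn{surjective} if $\forall b.\, \exists a.\, p\,a = b$.
In that case, every family of propositions $Q$ on $B$ satisfies
\begin{equation}
\label{eq:S}
\tag{S}
\bigl(\forall b.\, Q(b)\bigr) \Leftrightarrow \bigl(\forall a.\, Q(p\,a)\bigr)
\qquad\text{and}\qquad
\bigl(\exists b.\, Q(b)\bigr) \Leftrightarrow \bigl(\exists a.\, Q(p\,a)\bigr).
\end{equation}
Indeed, each goal is a proposition, so given $b$ we may take an $a$ with $p\,a = b$ and transport along this path.

By a \dfn{graph} we mean a directed graph given by finite lists of vertices and edges.
For a graph $\Gamma$, a \dfn{$\Gamma$-diagram} $a$ in a category is a tuple with an object for each vertex and a morphism between the corresponding objects for each edge.
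No commutativity is required.
Applying a functor $F$ to every entry gives a diagram $Fa$.

\begin{lemma}
\label{lem:surj}
The functor $\eta$ is surjective on objects, on each hom-set, and on $\Gamma$-diagrams for each graph $\Gamma$.
\end{lemma}
\begin{proof}
Univalence of $\DD$ turns $\eta x \cong y$ into $\eta x = y$, and $\eta$ is bijective on hom-sets by definition.
That a diagram in $\DD$ merely has a preimage is a proposition.
So, using \eqref{eq:S} once per vertex, we may assume that its objects are $\eta x_1, \dots, \eta x_n$.
Its morphisms then have preimages because $\eta$ is fully faithful.
\end{proof}

\subparagraph{The universal property}
The next result concerns plain categories and is also an input to \cite{WW}.
For completeness, we derive it from the standard colimit formula for Kan extensions \cite[Section X.3]{MacLane}.
This formula says that, given $F : \CC \to \EE$ and a colimit of $(\eta \downarrow y) \to \CC \to \EE$ for each $y : \DD$, these colimits form a left Kan extension of $F$ along $\eta$, whose unit at $x$ is the leg at $(x, \id_{\eta x})$.

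\begin{proposition}[{\cite[Thm.~8.4]{AKS}}]
\label{prop:precomp}
If $\EE$ is univalent, then $(\eta \cdot -) : [\DD,\EE] \to [\CC,\EE]$ is an adjoint equivalence of functor categories.
\end{proposition}
\begin{proof}
Let $F : \CC \to \EE$.
By isomorphism induction in $\EE$, the colimit cocones on $(\eta \downarrow y) \to \CC \to \EE$ form a proposition.
To construct one, we may thus assume $y = \eta x$, by \eqref{eq:S}.
Then $(x,\id)$ is terminal in $(\eta \downarrow \eta x)$, so the colimit exists and its leg at $(x,\id)$ is invertible.
Hence $(\eta \cdot -)$ has a left adjoint with invertible unit.
By a triangle identity, the counit at $H : \DD \to \EE$ is invertible at every object $\eta x$, and so at every object of $\DD$ by \eqref{eq:S}.
\end{proof}

\section{On the Lifting of Universal Properties}
\label{sec:lifting}

We first show that $\eta$ preserves and reflects first-order properties.
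We then describe universal constructions by such properties and lift them along $\eta$ in \cref{thm:lifting}.

\subsection{First-Order Properties of Diagrams}

\begin{definition}
The \dfn{formulas} over a graph $\Gamma$ are generated by:
\begin{enumerate}
\item $\top$, and equations between two paths in $\Gamma$, possibly empty, with the same endpoints;
\item $\varphi \wedge \psi$ and $\varphi \Rightarrow \psi$, for formulas $\varphi, \psi$ over $\Gamma$;
\item $\forall v.\, \varphi$ and $\exists v.\, \varphi$, where $\varphi$ is a formula over the graph obtained from $\Gamma$ by adding $v$, which is either a new vertex or a new edge between vertices of $\Gamma$.
\end{enumerate}
For a $\Gamma$-diagram $a$ in a category, we obtain a proposition $\varphi(a)$ by reading paths as composites, letting a new vertex range over all objects of that category, and letting a new edge range over the relevant hom-set.
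\end{definition}

For instance, ``$m : x \to y$ is monic'' is the formula $\forall z.\, \forall r, s : z \to x.\; r \cdot m = s \cdot m \Rightarrow r = s$.

\begin{lemma}
\label{lem:invariance}
For every formula $\varphi$ over $\Gamma$ and every $\Gamma$-diagram $a$ in $\CC$, we have $\varphi(a) \Leftrightarrow \varphi(\eta a)$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$.
The claim holds for equations because $\eta$ is a faithful functor, and the cases $\top$, $\wedge$, and $\Rightarrow$ are immediate.
A quantified variable ranges over a type $A$ on the left and a type $B$ on the right, where $\eta : A \to B$ is either $\ob{\CC} \to \ob{\DD}$ or some $\CC(x,y) \to \DD(\eta x, \eta y)$.
Both maps are surjective by \cref{lem:surj}.
For either quantifier $\mathsf{Q}$, the induction hypothesis and \eqref{eq:S} now give
\[
\mathsf{Q}\, v : A.\ \varphi(a, v)
\quad\Leftrightarrow\quad
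\mathsf{Q}\, v : A.\ \varphi(\eta a, \eta v)
\quad\Leftrightarrow\quad
\mathsf{Q}\, w : B.\ \varphi(\eta a, w). \qedhere
\]
\end{proof}

\subsection{Universal Problems}

Let $\Gamma$ be a subgraph of $\Delta$, and let $a$ be a $\Gamma$-diagram, which we call the \dfn{input}.
An \dfn{extension} $u$ of $a$ supplies objects and morphisms for the remaining vertices and edges, so that $(a,u)$ is a $\Delta$-diagram.
A \dfn{morphism of extensions} $u' \to u$ has a component $u'_x \to u_x$ for each vertex $x$ outside $\Gamma$.
Together with identities at the vertices of $\Gamma$, these components must commute with all edges of $\Delta$.

\begin{definition}
\label{dfn:problem}
A \dfn{universal problem} $P$ consists of graphs $\Gamma \subseteq \Delta$ and formulas $\cand(a,u)$ and $\mor(a,u',u,h)$.
For each input $a$ in each category, these formulas must single out the objects $u$ and the morphisms $h : u' \to u$ of a subcategory $P(a)$ of the category of extensions of $a$.
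The objects of $P(a)$ are called \dfn{candidates}, and its terminal objects are called \dfn{solutions}.
\end{definition}

Being a solution is again a formula, namely
\[
\sol(a,u) := \cand(a,u) \wedge \forall u'.\, \bigl(\cand(a,u') \Rightarrow \exists! h.\ \mor(a,u',u,h)\bigr).
\]
Here a quantifier over a tuple is a finite string of quantifiers, and $\exists! h.\, \psi(h)$ abbreviates $\exists h.\, (\psi(h) \wedge \forall h'.\, (\psi(h') \Rightarrow h' = h))$, with componentwise equality.
This is equivalent to contractibility of $\sum_h \psi(h)$, so the truncation in $\exists$ loses nothing.

A category \dfn{has $P$-solutions} if it is equipped with an element of $\prod_a \sum_u \sol(a,u)$.
A functor $F$ \dfn{preserves $P$-solutions} if $\sol(a,u)$ implies $\sol(Fa,Fu)$ for all $(a,u)$.

\begin{lemma}
\label{lem:unique}
In a univalent category, isomorphic extensions of an input $a$ are equal.
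In particular, $\sum_u \sol(a,u)$ is a proposition.
\end{lemma}
\begin{proof}
By isomorphism induction, once per vertex outside $\Gamma$, we may assume that all components of the isomorphism are identities.
Commutation with the edges then says that the two extensions have the same morphisms.
The second claim follows since there is a unique isomorphism between any two terminal objects of $P(a)$.
\end{proof}

\begin{theorem}
\label{thm:lifting}
Let $P$ be a universal problem.
\begin{enumerate}
\item If $\CC$ has $P$-solutions, then so does $\DD$.
\item The functor $\eta$ preserves $P$-solutions.
\item A functor $H : \DD \to \EE$ preserves $P$-solutions if and only if $\eta \cdot H$ does.
\end{enumerate}
\end{theorem}
\begin{proof}
\Cref{lem:invariance} gives
\begin{equation}
\label{eq:sol}
\tag{$*$}
\sol(a,u) \Leftrightarrow \sol(\eta a, \eta u),
\end{equation}
which proves the second claim.

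For the first claim, we need an element of $\sum_v \sol(b,v)$ for each input $b$ in $\DD$.
This type is a proposition by \cref{lem:unique}, so by \cref{lem:surj} and \eqref{eq:S} we may assume $b = \eta a$.
We take $v := \eta u$, where $u$ is the chosen solution for $a$.

For the third claim, \cref{lem:surj} and \eqref{eq:S} show that $H$ preserves $P$-solutions if and only if
\[
\forall (a,u).\quad \sol(\eta a, \eta u) \Rightarrow \sol(H \eta a, H \eta u),
\]
where $(a,u)$ ranges over the $\Delta$-diagrams in $\CC$.
By \eqref{eq:sol}, this says that $\eta \cdot H$ preserves $P$-solutions.
\end{proof}

\subsection{The Lifted Biadjunction}

Let $\PP$ be a list of universal problems.
We write $\CAT^\PP$ for the bicategory of categories that have solutions for each problem in $\PP$, functors that preserve these solutions, and all natural transformations.
Its hom-categories are thus full subcategories of functor categories.
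The subscript $\mathsf{univ}$ denotes the full subbicategory on the univalent categories.

We use the same notion of biadjoint as \cite{WW}.
A \dfn{left biadjoint} to a full inclusion $\mathcal{B}' \hookrightarrow \mathcal{B}$ assigns to each $X : \mathcal{B}$ an object $LX : \mathcal{B}'$ and a unit $X \to LX$, such that precomposition with the unit is an adjoint equivalence $\mathcal{B}(LX,Y) \to \mathcal{B}(X,Y)$ for each $Y : \mathcal{B}'$.

\begin{corollary}
\label{cor:biadjoint}
The assignment $\CC \mapsto \RC(\CC)$, with unit $\eta$, is a left biadjoint to $\CAT^\PP_{\mathsf{univ}} \hookrightarrow \CAT^\PP$.
\end{corollary}
\begin{proof}
If $\CC$ lies in $\CAT^\PP$, then so do $\DD$ and $\eta$, by \cref{thm:lifting}.
Let $\EE : \CAT^\PP_{\mathsf{univ}}$.
We check that the adjoint equivalence of \cref{prop:precomp} restricts to the full subcategories of functors that preserve solutions.
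The functor $(\eta \cdot -)$ restricts by the third claim of \cref{thm:lifting}.
Its inverse sends $F$ to a functor $H$ with $\eta \cdot H \cong F$.
The images of a diagram under $\eta \cdot H$ and $F$ are then isomorphic, hence equal by \cref{lem:unique} with empty input.
So if $F$ preserves solutions, then $\eta \cdot H$ does, and therefore $H$ does by the third claim again.
\end{proof}

\section{Examples}
\label{sec:examples}

It remains to write the usual definitions as universal problems.
This step concerns the definitions alone and involves neither univalence nor weak equivalences.
We use the following problems.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline
Problem & Input & Extension & Condition on candidates \\
\hline
$\pTerm$ & empty & $t$ & none \\
$\pProd$ & $a,\ b$ & $a \xleftarrow{p} w \xrightarrow{q} b$ & none \\
$\pEq$ & $f, g : a \to b$ & $w \xrightarrow{e} a$ & $e \cdot f = e \cdot g$ \\
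$\pPb$ & $a \xrightarrow{f} c \xleftarrow{g} b$ & $a \xleftarrow{p} w \xrightarrow{q} b$ & $p \cdot f = q \cdot g$ \\
$\pExp$ & $a,\ b$ & $z \xleftarrow{p} w \xrightarrow{q} a$, \ $w \xrightarrow{e} b$ & $(p,q)$ is a product \\
$\pSub$ & empty & $x \xrightarrow{m} y$ & $m$ is monic \\
\hline
\end{tabular}
\end{center}
In the first five rows we allow all morphisms of extensions between candidates.
For $\pSub$ we allow only the pullback squares, which include the identities and are closed under pasting.
All of these conditions are formulas, because ``is a product'' and ``is a pullback'' are the formulas $\sol$ of earlier rows.

\begin{remark}
\label{rem:comparison}
In each row, an isomorphism of extensions whose source is a candidate lies in $P(a)$, as does its inverse.
Hence the solutions are exactly the extensions isomorphic to any one solution.
Since functors preserve isomorphisms, preservation can be tested on one chosen solution per input.
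If the image of that solution is a candidate, then it is terminal exactly when its unique morphism to the chosen solution in the codomain is invertible.
We call this morphism the \dfn{comparison}.
\end{remark}

\subsection{Finite Limits and Exponentials}

By definition, the solutions of $\pTerm$, $\pProd$, $\pEq$, and $\pPb$ are terminal objects, binary products, equalizers, and pullbacks, and their preservation has its usual meaning.

In a category with chosen binary products, an \dfn{exponential} $(b^a, \mathsf{ev})$ is a terminal object of the comma category $(- \times a) \downarrow b$.
A product-preserving functor $F$ \dfn{preserves exponentials} if the canonical morphisms $c : F(b^a) \to (Fb)^{Fa}$ are invertible.

\begin{lemma}
\label{lem:exp}
A category with binary products has exponentials if and only if it has $\pExp$-solutions.
A product-preserving functor between such categories preserves exponentials if and only if it preserves $\pExp$-solutions.
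\end{lemma}
\begin{proof}
If a morphism of candidates has component $h$ at $z$, then commutation with $p$ and $q$ forces its component at $w$ to be $h \times \id_a$.
So the candidates in which $(p,q)$ is the chosen product form the category $(- \times a) \downarrow b$.
Every candidate is canonically isomorphic to one of these, which proves the first claim.
A product-preserving functor sends candidates to candidates, and the comparison has components $c$ and $c \times \id$.
The second claim thus follows from \cref{rem:comparison}.
\end{proof}

\subsection{Elementary Topoi}

Let $T$ be a chosen terminal object.
A \dfn{subobject classifier} is a morphism $\tau : T \to \Omega$, necessarily monic, such that each monomorphism $x \to y$ is a pullback of $\tau$ along a unique morphism $y \to \Omega$.
A functor that preserves terminal objects \dfn{preserves the classifier} if $F\tau$, precomposed with the isomorphism from the chosen terminal object to $FT$, is again one.

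\begin{lemma}
\label{lem:sub}
A category with a terminal object has a subobject classifier if and only if it has a $\pSub$-solution.
A functor between such categories that preserves terminal objects preserves the classifier if and only if it preserves $\pSub$-solutions.
\end{lemma}
\begin{proof}
Morphisms into $T$ are unique, so a classifier is the same as a solution with domain $T$.
Now let $\tau : t \to \Omega$ be any solution.
Since $\tau$ is monic, the pullback squares from $\id_x$ to $\tau$ are exactly the pairs $(k, k \cdot \tau)$ with $k : x \to t$.
There is exactly one such square, so $t$ is terminal, and $T \cong t \xrightarrow{\tau} \Omega$ is a solution isomorphic to $\tau$.
Both claims now follow from \cref{rem:comparison}.
\end{proof}

An \dfn{elementary topos} is a category with a terminal object, binary products, equalizers, exponentials, and a subobject classifier.
A functor is \dfn{logical} if it preserves all five.
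As in \cite{WW}, we write $\TOP$ for the bicategory that these form, with all natural transformations as $2$-cells.

\begin{theorem}[{\cite[Section 4.3]{WW}}]
\label{thm:topoi}
The Rezk completion lifts to a left biadjoint to $\univ{\TOP} \hookrightarrow \TOP$.
That is, for every elementary topos $\CC$ and every Rezk completion $\eta : \CC \to \RC(\CC)$:
\begin{enumerate}
\item $\RC(\CC)$ is an elementary topos;
\item $\eta$ is logical;
\item for every univalent elementary topos $\EE$, the functor
\[
(\eta \cdot -) : \TOP(\RC(\CC), \EE) \to \TOP(\CC, \EE)
\]
is an adjoint equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\PP := (\pTerm, \pProd, \pEq, \pExp, \pSub)$.
By \cref{lem:exp,lem:sub}, a topos structure on a category yields solutions for $\PP$ and conversely, and the logical functors are exactly those that preserve these solutions.
Now apply \cref{cor:biadjoint}.
\end{proof}

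If chosen pullbacks are counted as part of the structure, we add $\pPb$ to $\PP$.
Sublists of $\PP$ give the same theorem for finitely complete categories and for cartesian closed categories.
Finite colimits are covered as well, since \cref{sec:lifting} is unchanged when solutions are taken to be initial candidates.

\subsection{W-Topoi}

A \dfn{W-topos} is an elementary topos with a parameterized natural numbers object (pNNO).
We define a problem $\pNat$ with empty input, with extensions $t \xrightarrow{z} n \xrightarrow{s} n$, and with all morphisms between candidates.
An extension is a candidate if $t$ is terminal and the following formula holds.
For all $a \xrightarrow{z'} m \xrightarrow{s'} m$, every product $a \xleftarrow{p} w \xrightarrow{q} n$, and all $i : a \to t$, $j : a \to w$, and $k : w \to w$ with
\[
j \cdot p = \id_a, \qquad j \cdot q = i \cdot z, \qquad k \cdot p = p, \qquad k \cdot q = q \cdot s,
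\]
there is exactly one $f : w \to m$ with $j \cdot f = z'$ and $k \cdot f = f \cdot s'$.

The displayed equations say that $j = \langle \id, i \cdot z \rangle$ and $k = \id \times s$, so the candidates are the pNNOs.
Taking $a := t$, $w := n$, and $q := \id_n$ shows that a candidate has exactly one morphism to any extension whose first object is terminal.
Hence every candidate is a solution.
As in \cref{rem:comparison}, a logical functor $F$ preserves $\pNat$-solutions exactly when the canonical morphism from the chosen pNNO of its codomain to $Fn$ is invertible.
Adding $\pNat$ to $\PP$ in the proof of \cref{thm:topoi} gives the following.

\begin{corollary}[{\cite[Section 4.4]{WW}}]
The Rezk completion lifts to a left biadjoint to the inclusion of univalent W-topoi into W-topoi.
\end{corollary}

\subsection{Locally Cartesian Closed Categories}

Our last example is listed as future work in \cite[Section 6]{WW}.
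We describe dependent products by Weber's distributivity pullbacks \cite{Weber}.
The input is $a \xrightarrow{g} b \xrightarrow{f} c$, and an extension consists of $r : z \to c$, $p : w \to z$, and $e : w \to a$.
It is a candidate if $(p, e \cdot g)$ is a pullback of $(r,f)$, and all morphisms between candidates are allowed.

As in \cref{lem:exp}, the candidates built on the chosen pullbacks form the comma category $f^* \downarrow g$, and every candidate is canonically isomorphic to one of them.
So a solution amounts to a dependent product $\Pi_f\, g$ with its counit.
We apply \cref{cor:biadjoint} to this problem together with $\pTerm$ and $\pPb$.

\begin{corollary}
The Rezk completion lifts to a left biadjoint for locally cartesian closed categories and functors that preserve finite limits and dependent products.
\end{corollary}

\section{Related Work}
\label{sec:related}

The proof in \cite{WW} has two layers.
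The first develops displayed universal arrows in order to lift biadjoints to total bicategories.
Here that layer is replaced by the restriction of an equivalence to full subcategories (\cref{cor:biadjoint}).
The second layer goes through terminal objects, products, equalizers, pullbacks, exponentials, classifiers, and pNNOs in turn.
For each of them, it shows that weak equivalences preserve and reflect the structure, that the completion has the structure, and that extended functors preserve it.
The case of products is written out there, and it builds mediating morphisms by conjugating with isomorphisms $\eta x \cong y$; the other cases are largely left to the formalization.
Here the whole layer is replaced by \cref{lem:invariance,thm:lifting}, in which no such isomorphism and no diagram chase occurs.

We keep one idea from \cite{WW}, which already underlies \cite{AKS}: in a univalent category, a universal construction forms a proposition, so truncations may be eliminated while building it.
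We also note what \cite{WW} offers beyond the theorem reproved here.
Its results are machine-checked, several of its preservation lemmas allow a codomain that is not univalent, and displayed universal arrows apply to other biadjunctions.

The language of \cref{sec:lifting} is a fragment of that of Freyd and Blanc \cite{Freyd,Blanc}.
Shulman \cite[Section 3]{Shulman} states its invariance under fully faithful and essentially surjective functors, in a study of intuitionistic topos axioms.
Bardomiano Mart\'inez and Henry \cite{BH} extend Makkai's invariance theorem to model categories, and Ahrens, North, Shulman, and Tsementzis \cite{UP} prove an equivalence principle for univalent structures.
Invariance of truth alone yields only the mere existence of, say, products in $\RC(\CC)$.
\Cref{thm:lifting} combines it with \cref{lem:surj,lem:unique} to obtain chosen structure and the universal property.

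\section{Conclusion}
\label{sec:conclusion}

\subparagraph{Conclusion}
The Rezk completion lifts to elementary topoi for two reasons, and both come from the univalence of $\RC(\CC)$.
The unit is surjective on objects, so first-order properties transfer in both directions.
Moreover, solutions of universal problems are unique up to identity, so it is enough to construct them on the image of the unit.

\subparagraph{Future Directions}
Our argument needs the graphs to be finite, because \cref{lem:surj} lifts one vertex at a time.
It therefore says nothing about infinite limits, for which \cite{WW} assumes a choice principle.
It also does not cover structure that is not determined by a universal property, such as a monoidal product.
Finally, the induction in \cref{lem:invariance} is mechanical, and it would be useful to turn it into a tactic for a library such as \textsf{UniMath}.

\end{document}
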